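# Replica symmetry breaking in plaquette models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute exactly the overlap statistics of a family of translation invariant, short range Ising models in dimension $d\ge3$ at low temperature. The ensemble is generated by a local random perturbation that vanishes in the infinite volume limit. We prove that the overlaps are stochastically stable, separable and ultrametric, and that $P(q)$ is an explicit image of the Parisi measure of the $p$-spin model. Both one step and continuous replica symmetry breaking occur in three dimensions.

## 1 Introduction

Replica theory describes a glass through the random weights of its states and their mutual overlaps. Parisi [1] traced this description to two principles, stochastic stability and separability. He proposed that it applies also to short range systems without disorder, for instance after averaging over a small added disorder. He expected one step breaking in structural glasses, and continuous breaking possibly in tilings. For short range systems these were hypotheses, supported by simulations.

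The identities that express stochastic stability [2] are now known to imply ultrametricity [3], and they can be enforced in any system by a weak infinite range perturbation [4]. This does not determine $P(q)$, which may be a single delta function. Some aperiodic structures have a nontrivial $P(q)$, but it does not fluctuate [5]. A short range model of spins with many components has recently been studied by the replica method [6].

The closest rigorous result is due to Chatterjee [7]. The Ising ferromagnet in a random field that vanishes with the volume has a fluctuating, ultrametric overlap. However, it has only two states, and it violates the Ghirlanda–Guerra identities.

Here we obtain the complete equilibrium picture of [1] in the same kind of ensemble. To our knowledge this is the first such result for short range Ising spins in finite dimension. The idea is to use a Hamiltonian that is invariant under the reversal of whole planes of spins. Each plane then acts as one collective spin. Any two nonparallel planes meet, so a local field couples the collective spins as in a mean field model.

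We first define the models and state the results. We then describe the low temperature phases and derive the effective mean field model. Finally we prove the two principles and present our conclusions.

## 2 The models

### 2.1 Plaquette models

Fix $d\ge3$ and $2\le p\le d$. Let $\Lambda=\{1,\dots,L\}^d$, $N=L^d$, $\sigma_i=\pm1$ and $\sigma_A=\prod_{i\in A}\sigma_i$. A *cell* is either a unit plaquette parallel to two of the first $p$ axes, or a bond parallel to one of the last $d-p$ axes. With free boundary conditions,

$$H_0(\sigma)=-\sum_{\text{cells }c\subset\Lambda}\sigma_c .$$

For $d=p=3$ this is the plaquette Ising model, which is well known for its glassy dynamics [8]. The ground states are

$$\tau_i=t_1(i_1)\cdots t_p(i_p),\qquad t_k\in\{\pm1\}^L. \tag{1}$$

They form a group $\mathcal T$, and $H_0(\tau\sigma)=H_0(\sigma)$. For two ground states we write $r_k=L^{-1}\sum_x t_k(x)t'_k(x)$.

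### 2.2 The ensemble

For finite sets $A,A'\subset\mathbb Z^d$ define

$$W_A(\sigma)=L^{(1-d)/2}\sum_i g_{A,i}\,\sigma_{A+i},\qquad q_{A,A'}(\sigma,\sigma')=\frac1N\sum_i\sigma_{A+i}\,\sigma'_{A'+i}.$$

The sums run over translates contained in $\Lambda$, and the $g$'s are independent standard Gaussians. The covariance of $W_A$ is $Lq_A$, where $q_A=q_{A,A}$. The spin overlap is $q=q_{\{0\}}$.

Let $W$ be an independent copy of $W_{\{0\}}$. We study the Gibbs measure $\langle\cdot\rangle$ with weight

$$\exp(-\beta H_0+\lambda W+\epsilon V),\qquad\lambda=\beta h. \tag{2}$$

The second term is a random magnetic field of size $hL^{(1-d)/2}$, which is $h/L$ in three dimensions.

The third term makes the ensemble generic. With $\mathbf 1=(1,\dots,1)$, set

$$D_j=\{0,\mathbf 1,\dots,(j-1)\mathbf 1\},\qquad B_k=\{0,e_k,\dots,(2p-1)e_k\},$$

$$V=\sum_{j\ge0}V_j,\qquad V_0=\sum_{k\le p}W_{B_k},\qquad V_j=\frac{W_{D_j}}{j!}\quad(j\ge1).$$

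This interaction is also short ranged. We denote by $c_A$ the coefficient of $W_A$ in $V$.

As in [9], we send $\epsilon$ to zero after the infinite volume limit. With $\mathbb E$ the average over the $g$'s, we write

$$X\approx Y\quad\text{if}\quad\lim_{\epsilon\to0}\limsup_{L\to\infty}\mathbb E\langle|X-Y|\rangle=0 .$$

### 2.3 Mean field models

We use three known results. All covariance functions below are entire, with nonnegative coefficients and no constant or linear term.

**(A)** Take $n$ Ising spins with a centered Gaussian Hamiltonian of covariance $n\xi(r)$, where $r$ is the overlap. Then $n^{-1}\mathbb E\log(2^{-n}\sum e^H)$ tends to the Parisi formula $\mathcal P[\xi]$ [10]. The minimizing measure $\zeta_\xi$ on $[0,1]$ is unique [11], and hence depends continuously on $\xi$. The differentiability of the formula [4, Theorem 3.7] then gives

$$\mathcal P[\xi+s\psi]=\mathcal P[\xi]+\frac s2\int(\psi(1)-\psi(r))\,d\zeta_\xi(r)+o(s),$$

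as long as the coefficients remain nonnegative.

**(B)** Take $p$ species of $L$ Ising spins, with covariance $L\xi(r_1,\dots,r_p)$, where $\xi$ is symmetric in its arguments. Then

$$L^{-1}\mathbb E\log\Big(2^{-pL}\sum e^H\Big)\to p\,\mathcal P[\xi(r,\dots,r)/p].$$

This is the reduction of balanced models by Chen, Issa and Mourrat [12, Remark 1.2 and Section 9]. The lower bound is due to Issa, and to Bates and Sohn [13].

**(C)** Let $(R_{ll'})$ be a bounded, positive semidefinite random array whose law is invariant under permutations of the replicas. Suppose that it satisfies the Ghirlanda–Guerra identities

$$n\,\mathbb E[\Phi R_{1,n+1}^j]=\mathbb E[\Phi]\,\mathbb E[R_{12}^j]+\sum_{l=2}^n\mathbb E[\Phi R_{1l}^j] \tag{3}$$

for all $n,j\ge1$ and all continuous functions $\Phi$ of the mutual overlaps of $n$ replicas. Then it is ultrametric, and its off-diagonal law is determined by the law of $R_{12}$ [3; 4, Chapter 2]. This law is the *Ruelle cascade*, the one prescribed by replica theory.

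## 3 The results

There is a constant $\beta_0$, depending only on $d$, for which the following holds. Fix

$$\beta\ge\beta_0,\qquad 0<h\le\frac1{3\sqrt{\beta_0}}.$$

Let $m_A>0$ be the correlation functions of the positively magnetized phase of $H_0$, constructed in Section 4.3. Its magnetization $m=m_{\{0\}}$ tends to $1$ as $\beta\to\infty$. Put

$$b=\frac{\beta hm}{\sqrt p},\qquad \zeta=\text{the Parisi measure of }\xi(r)=b^2r^p,\qquad M_a=\int r^a\,d\zeta .$$

**Theorem 1.** *Let $\epsilon=0$, and let $Z_h$ be the partition function. Then*

$$\lim_{L\to\infty}\frac1L\,\mathbb E\log\frac{Z_h}{Z_0}=\frac{\lambda^2(1-m^2)}2+p\,\mathcal P[b^2r^p],\qquad \lim_{L\to\infty}\mathbb E\langle q\rangle=m^2M_p .$$

For a finite set $A$ and $k\le p$, let $A_k$ be the set of values taken an odd number of times by the $k$-th coordinate of its points. Put $a_k=|A_k|$ and $a(A)=\sum_{k\le p}a_k$. Write $A\sim A'$ if $A_k=A'_k$ for all $k\le p$.

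**Theorem 2.** *Let $L\to\infty$ and then $\epsilon\to0$.*

*(a) Stochastic stability. Under $\mathbb E\langle\cdot\rangle$, the array $(q(\sigma^l,\sigma^{l'})/m^2)_{l\ne l'}$ converges in law to the Ruelle cascade in which a single overlap is distributed as $r^p$, with $r$ drawn from $\zeta$. In particular the limit is ultrametric, satisfies all the identities (3), and has*

$$P(q)=\int\delta(q-m^2r^p)\,d\zeta(r). \tag{4}$$

*(b) Separability. For every local operator $O=\sum_Ao_A\sigma_A$, with translates $O_i$,*

$$\frac1N\sum_iO_i(\sigma)O_i(\sigma')\approx\sum_{A\sim A'}o_Ao_{A'}m_Am_{A'}\left(\frac{\max(q,0)}{m^2}\right)^{a(A)/p}, \tag{5}$$

*with the convention $0^0=1$.*

At fixed $h$ the parameter $b$ grows without bound on cooling. The theorems have the following consequences.

- **Continuous breaking.** For $p=2$, $\zeta$ is the Parisi measure of the Sherrington–Kirkpatrick model at inverse temperature $\beta hm$. If $\beta hm>1$, Lopatto's theorem [14] shows that $P(q)$ is supported on a whole interval, with a smooth density inside and an atom at the upper end. This is case C of [1].

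- **One step breaking.** For $p\ge3$ there are $b_1<b_2$ such that $\zeta$ is a single atom for $b\le b_1$ and has exactly two atoms for $b_1<b\le b_2$ [15]. The three dimensional plaquette model therefore realizes case B of [1].

- **Fluctuations.** The identities (3) contain Guerra's relation
$$P(q_1,q_2)=\tfrac13P(q_1)\delta(q_1-q_2)+\tfrac23P(q_1)P(q_2).$$
In both broken phases the overlap distribution thus varies from sample to sample, and the cascade has infinitely many states.

- **Link overlap.** By (5), the overlap of the links parallel to the first axis is $m_{\{0,e_1\}}^2(q/m^2)^{2/p}$. Distinct states differ on a positive fraction of the links.

- **Tilings.** In two dimensions, take as Wang tiles the eight $2\times2$ arrays of signs with product $1$. Two neighboring tiles match when they share their two common signs. The perfectly matched tilings are exactly (1) with $d=p=2$. Tilt their uniform distribution by $e^{\lambda W+\epsilon V}$. Sections 5 and 6 then apply with $\sigma=\tau$ and $m_A=1$, for every $\lambda>0$. Hence the breaking is continuous for $\lambda>1$.

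## 4 The low temperature phases

### 4.1 Polymers

A cell is *frustrated* if $\sigma_c=-1$. Two cells are adjacent if they lie in a common unit cube. A *polymer* $\gamma$ is a nonempty connected set of cells that is the frustrated set of some configuration. The next lemma is in the spirit of the theory of Holsztyński and Slawny [16].

**Lemma 1.** *The ground states are given by (1). A set of cells is a frustrated set if and only if its connected components are polymers.*

*Each polymer $\gamma$ is the frustrated set of a configuration $\phi_\gamma$ with at most $2|\gamma|L^{d-1}$ negative spins. If $2|\gamma|<L$, there is a unique choice of $\phi_\gamma$ that equals $1$ outside the smallest box containing $\gamma$. This box has diameter at most $|\gamma|$ in the maximum norm.*

*Proof.* Write $\sigma=(-1)^f$ and work modulo 2. Let $\partial_kf(i)=f(i+e_k)+f(i)$ and $\partial_S=\prod_{k\in S}\partial_k$. Let $\mathcal G$ consist of the pairs in $\{1,\dots,p\}$ and the singletons in $\{p+1,\dots,d\}$. The frustrated cells are described by the functions $s_G=\partial_Gf$, $G\in\mathcal G$.

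A function of one variable is freely specified by its first value and its differences. Consequently $f$ is freely specified by the *coordinates* $\partial_Sf(i)$, where $S\subset\{1,\dots,d\}$ and $i_k=1$ for $k\notin S$. In a ground state only the coordinates with $S=\emptyset$ or $S=\{k\}$, $k\le p$, can be nonzero. This gives (1).

Every frustrated set satisfies

$$\partial_{G'\setminus G}\,s_G=\partial_{G\setminus G'}\,s_{G'},\qquad G,G'\in\mathcal G. \tag{6}$$

Conversely, assume (6). If $S$ contains some $G\in\mathcal G$, then $s_S=\partial_{S\setminus G}s_G$ does not depend on the choice of $G$. Define $f$ to have coordinates $s_S(i)$ for these $S$, and zero for the others.

For every $T$ disjoint from $G$, the functions $\partial_T\partial_Gf$ and $\partial_Ts_G$ then agree at all points with $i_k=1$ for $k\notin T\cup G$. Hence $\partial_Gf=s_G$. Each equation in (6) involves the cells of only one unit cube, so (6) holds if and only if it holds for every connected component.

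Let $I_k$ be the projection of $\gamma$ on the $k$-th axis. Adding an adjacent cell enlarges $I_k$ by at most one neighboring point. So $I_k$ is an interval with at most $|\gamma|+1$ points.

Suppose that $2|\gamma|<L$, and choose $o\in\Lambda$ with $o_k\notin I_k$ for all $k$. After adding a ground state, $f$ vanishes on the first $p$ axes through $o$. It vanishes on the other axes through $o$ as well, because their bonds are not frustrated.

Consider a hyperplane $i_k=x$ with $x\notin I_k$. It contains no frustrated cell, so on it $f$ is a sum of functions of one variable. Therefore $f$ vanishes there as soon as it vanishes on the axes through one point. This settles the case $x=o_k$.

For any other $x\notin I_k$, use the point obtained from $o$ by replacing $o_k$ with $x$. Since $d\ge3$, each of the relevant axes lies in some hyperplane $i_l=o_l$, where $f$ is already known to vanish. Thus $f=0$ outside $\prod_kI_k$.

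Uniqueness holds because a ground state is determined by its values on the axes through $o$. The number of negative spins is at most $(|\gamma|+1)^d\le2|\gamma|L^{d-1}$. If $2|\gamma|\ge L$, any choice of $\phi_\gamma$ satisfies the bound. ∎

Every configuration now has a unique expression

$$\sigma=\tau\eta,\qquad\tau\in\mathcal T,\qquad\eta=\prod_\gamma\phi_\gamma,$$

where the polymers are mutually nonadjacent. Its excess energy is $2\sum|\gamma|$. The number of polymers of size $n$ containing a given cell is at most $C_d^n$.

Put $\ell=L^{1/4}$, and call a polymer *small* if $|\gamma|\le\ell$. Let $\Omega$ be the set of configurations with only small polymers. Let $\mu$ be the Gibbs measure of $H_0$ conditioned on $\Omega$. Under $\mu$, $\tau$ is uniform and independent of the polymers, which form a hard core gas with activities $e^{-2\beta|\gamma|}$.

### 4.2 Large polymers

Reversing a macroscopic cube can cost an energy of only order $L$, the same order as the effect of the field. To exclude such excitations we combine sign changes of the disorder with Gaussian concentration, as Ding and Zhuang do for the random field Ising model [17].

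**Lemma 2.** *For small $\epsilon$, both $\mathbb E\langle1_{\Omega^c}\rangle$ and $\mathbb E\log\langle1_\Omega\rangle$ tend to zero as $L\to\infty$. The same holds when $h=\epsilon=0$.*

*Proof.* Write $X=\lambda W+\epsilon V$ and $Y=\int e^X\,d\mu$. Let $\Gamma$ be a nonempty compatible family of large polymers, of total size $n$. Put

$$\phi=\prod_{\gamma\in\Gamma}\phi_\gamma,\qquad Y_\Gamma=\int e^{X(\phi\sigma)}\,d\mu(\sigma).$$

Dropping the compatibility between large and small polymers gives

$$\rho:=\frac{\langle1_{\Omega^c}\rangle}{\langle1_\Omega\rangle}\le\sum_\Gamma e^{-2\beta n}\,\frac{Y_\Gamma}Y .$$

We obtain $Y_\Gamma$ from $Y$ by reversing the couplings $g_{A,i}$ for which $\phi_{A+i}=-1$. By Lemma 1 there are at most $2nL^{d-1}|A|$ of them for each $A$.

Condition on all the other couplings. Then $\log Y_\Gamma$ and $\log Y$ have the same mean. Each is a Lipschitz function of the reversed couplings, with squared constant at most $2n\kappa^2$, where

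$$\kappa^2=\lambda^2+\epsilon^2\sum_Ac_A^2|A|.$$

Gaussian concentration and the Cauchy–Schwarz inequality give $\mathbb E(Y_\Gamma/Y)^\theta\le e^{4\theta^2\kappa^2n}$.

Choose $\theta=\beta_0/\beta\le1$. For small $\epsilon$ we have $\kappa^2/\beta^2\le1/(4\beta_0)$. Since $x\mapsto x^\theta$ is subadditive,

$$\mathbb E\rho^\theta\le\sum_\Gamma e^{-\beta_0n}\le\exp\Big(\sum_{|\gamma|>\ell}e^{-\beta_0|\gamma|}\Big)-1=O(Ne^{-\ell}),$$

provided that $\beta_0$ is large. We conclude using $\rho/(1+\rho)\le\rho^\theta$ and $\log(1+\rho)\le\rho^\theta/\theta$. ∎

From now on we replace (2) by the measure proportional to $e^{\lambda W+\epsilon V}d\mu$. By Lemma 2 this changes none of the limits in the theorems.

### 4.3 Small polymers

We apply the cluster expansion [18]. For $\beta\ge\beta_0$, take any finite family of polymers, with real activities bounded in absolute value by $e^{-2\beta|\gamma|}$. Its partition function is the exponential of a sum of real cluster weights. The clusters of total size $n$ that contain a given cell have total absolute weight at most $e^{-2n}$.

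The mean of $\eta_A$ in a gas of small polymers is a ratio of two such partition functions. In the numerator each activity is multiplied by $(\phi_\gamma)_A=\pm1$. Only clusters whose bounding box meets $A$ contribute to the logarithm of the ratio. Those of size $n$ lie within distance $n$ of $A$, and their total contribution is $O(n^de^{-2n})$.

We define $\log m_A$ as the same sum over the clusters of $\mathbb Z^d$, whose polymers are the finite connected solutions of (6). Thus $m_A>0$, and $m_A\to1$ as $\beta\to\infty$. Also, $m_A$ is invariant under translations and under permutations of the first $p$ axes.

Suppose that $A$ is farther than $2\ell$ from $\Lambda^c$, and that the gas allows every small polymer within distance $\ell$ of $A$. Then the clusters of size at most $\ell$ are those of $\mathbb Z^d$, so

$$\text{the mean of }\eta_A\text{ is }m_A+O(e^{-\ell}). \tag{7}$$

Put

$$\Delta(\sigma,\sigma')=q_{A,A'}(\sigma,\sigma')-m_Am_{A'}\,q_{A,A'}(\tau,\tau').$$

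**Lemma 3.** *For each $\omega>0$ there is $c>0$ such that, for large $L$,*

$$\mu^{\otimes2}(|\Delta|>\omega)\le e^{-cL^{3/2}}.$$

*Proof.* Condition on $\tau,\tau'$. Then

$$\Delta=\frac1N\sum_iw_i\,(\eta_{A+i}\eta'_{A'+i}-m_Am_{A'})$$

with fixed signs $w_i$.

Divide $\Lambda$, apart from $o(N)$ sites, into cubes $Q$ of side $\lfloor\sqrt L\rfloor$. Call a polymer *inner to $Q$* if its distance from $Q^c$ is at least 2. In both copies, condition on all polymers that are not inner to any cube. The gases in different cubes, and in the two copies, are then independent.

The conditioned polymers penetrate at most a distance $\ell+1$ into any cube. If $i\in Q$ is farther than $10\ell$ from $Q^c$, the $i$-th term therefore depends only on the polymers inner to $Q$. By (7) its conditional mean is $o(1)$, uniformly. The other sites are a fraction $o(1)$ of the total.

There are of order $L^{d/2}\ge L^{3/2}$ cubes, so Hoeffding's inequality proves the claim. ∎

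The exponent $3/2$ is larger than $1$. This is why the estimate survives the perturbation. Write $\mathcal D$ for relative entropy.

**Lemma 4.** *Fix $n$, and let $\nu$ be a random probability measure on $\Omega^n$ with $\mathbb E\,\mathcal D(\nu\|\mu^{\otimes n})=O(L)$. For $l\ne l'$,*

$$\mathbb E\int|\Delta(\sigma^l,\sigma^{l'})|\,d\nu\to0,$$

*uniformly for a given constant in $O(L)$.*

*The hypothesis holds if $\nu\propto1_{\mathcal S}\,e^X\mu^{\otimes n}$, where $X$ is a centered Gaussian field of variance $O(L)$ and $\mathcal S\subset\mathcal T^n$ is a nonempty deterministic constraint on the $\tau$'s. It also holds for independent replicas of such a measure.*

*Proof.* The first statement follows from Lemma 3 and the entropy inequality

$$\nu(E)\log\frac1{\mu^{\otimes n}(E)}\le\mathcal D(\nu\|\mu^{\otimes n})+\log2 .$$

For the second, $\mathcal D=\int X\,d\nu-\log\int_{\mathcal S}e^X\,d\mu^{\otimes n}$. The first term has mean $O(L)$ by Gaussian integration by parts. By Jensen's inequality the second has mean at most $-\log\mu^{\otimes n}(\mathcal S)\le npL\log2$. Relative entropy is additive over independent replicas. ∎

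## 5 The effective mean field model

On the ground states we have exactly

$$q(\tau,\tau')=r_1\cdots r_p.$$

Hence $W(\tau)$ is a mean field Hamiltonian for the $pL$ collective spins. We now show that thermal fluctuations only multiply it by $m$.

**Lemma 5.** *Let $n\in\{1,2\}$ and $\emptyset\ne\mathcal S\subset\mathcal T^n$. Let $X'$ be an independent centered Gaussian field on $\mathcal T^n$ of variance $O(L)$. Uniformly in $\mathcal S$,*

$$\mathbb E\log\int_{\mathcal S}e^{\lambda\sum_lW(\sigma^l)+X'}d\mu^{\otimes n}=\mathbb E\log\int_{\mathcal S}e^{\lambda m\sum_lW(\tau^l)+X'}d\mu^{\otimes n}+\frac{nL\lambda^2(1-m^2)}2+o(L).$$

*Proof.* We interpolate as in [19]. With $\widetilde W$ an independent copy of $W$, replace $W(\sigma)$ by

$$\sqrt s\,W(\sigma)+\sqrt{1-s}\;m\widetilde W(\tau).$$

Take two independent $n$-tuples from the interpolating Gibbs measure, labeled $1,\dots,n$ and $n+1,\dots,2n$. Gaussian integration by parts gives the $s$-derivative

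$$\frac{L\lambda^2}2\sum_{l,l'\le n}\mathbb E\big\langle\Delta(\sigma^l,\sigma^{l'})-\Delta(\sigma^l,\sigma^{n+l'})\big\rangle,$$

where $A=A'=\{0\}$. Each of the $n$ terms $\Delta(\sigma^l,\sigma^l)$ equals $1-m^2$. By Lemma 4 all the other terms have mean $o(1)$, uniformly in $s$. ∎

*Proof of Theorem 1.* Use Lemma 5 with $n=1$, $\mathcal S=\mathcal T$ and $X'=0$. The map $t\mapsto\tau$ in (1) has fibers of equal size. So the right hand side is the model of (B), with $\xi=\lambda^2m^2r_1\cdots r_p$. This gives the first formula.

The function $L^{-1}\mathbb E\log\int e^{\lambda W}d\mu$ is convex in $\lambda$, with derivative $\lambda(1-\mathbb E\langle q\rangle)$. By (A) its limit is differentiable, with derivative $\lambda(1-m^2M_p)$. Convexity implies that the derivatives converge, which gives the second formula. ∎

## 6 The two principles

### 6.1 Local overlaps

Write $r^A=\prod_{k\le p}r_k^{a_k}$. All the $a_k$ have the parity of $|A|$, so $r^A$ depends only on $\tau,\tau'$ and not on their representation (1).

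**Lemma 6.** *Consider the measure proportional to $e^{\lambda W+\epsilon X'}d\mu$, where $X'$ is an independent centered Gaussian field on $\Omega$ with variance at most $CL$. Uniformly in $X'$,*

$$q_{A,A'}(\sigma,\sigma')\approx1_{A\sim A'}\,m_Am_{A'}\,r^A. \tag{8}$$

*Proof.* By Lemma 4 it suffices to show that, for each $\omega>0$ and small enough $\epsilon$, the set

$$\mathcal S=\{(\tau,\tau'):|q_{A,A'}(\tau,\tau')-1_{A\sim A'}r^A|>\omega\}$$

has probability tending to zero. We may assume that it is nonempty.

Put $u_k=t_kt'_k$. Up to $O(1/L)$, $q_{A,A'}(\tau,\tau')$ is the product over $k\le p$ of

$$U_k=\frac1L\sum_x\ \prod_{a\in A_k\triangle A'_k}t_k(x+a)\prod_{a\in A'_k}u_k(x+a).$$

Consider first the mean field model with Hamiltonian $\lambda mW(\tau)$. Its law is invariant under permutations and sign changes of the collective spins of each species. Under its averaged two-replica measure, given the $r_k$, the vector $u_k$ is therefore a uniformly random arrangement with mean $r_k$. The vector $t_k$ is uniform and independent of $u_k$.

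- If $A_k\ne A'_k$, then $U_k$ has mean zero given $u_k$. It changes by $O(1/L)$ when one entry of $t_k$ is reversed.
- If $A_k=A'_k$, then $U_k$ has mean $r_k^{a_k}+O(1/L)$. It changes by $O(1/L)$ when two entries of $u_k$ are exchanged.

The bounded difference inequalities, for independent signs and for random permutations, give $\mathbb E\langle1_{\mathcal S}\rangle\le e^{-cL}$ for large $L$, with $c>0$. By Jensen's inequality, $\mathbb E\log\langle1_{\mathcal S}\rangle\le-cL$.

Apply Lemma 5 with $n=2$, once to $\mathcal S$ and once to $\mathcal T^2$, and subtract. For the lattice model at $\epsilon=0$ we obtain

$$\mathbb E\log\langle1_{\mathcal S}\rangle\le-cL+o(L).$$

Now add $\epsilon X'$. By Jensen's inequality, the mean logarithm of the constrained partition function increases by at most $2C\epsilon^2L$, and that of the unconstrained one does not decrease. Thus, for small $\epsilon$ and large $L$,

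$$\mathbb E\log\langle1_{\mathcal S}\rangle\le-cL/2.$$

The Gaussian Poincaré inequality bounds the variance of $\log\langle1_{\mathcal S}\rangle$ by $O(L)$. Hence $\mathbb E\langle1_{\mathcal S}\rangle\to0$. ∎

Put $R=r_1\cdots r_p$. Three cases of (8) are

$$q\approx m^2R,\qquad q_{D_j}\approx m_{D_j}^2R^j,\qquad q_{B_k}\approx m_{B_1}^2r_k^{2p}. \tag{9}$$

The local terms of $V$ therefore probe all powers of the overlap. This is the role usually played by infinite range perturbations.

### 6.2 Stochastic stability

Let $\mathcal A_0=\{B_1,\dots,B_p\}$ and $\mathcal A_j=\{D_j\}$ for $j\ge1$. The covariance of $V_j$ is $LK_j$, where $K_j=\sum_{A\in\mathcal A_j}c_A^2q_A$. Define also

$$K_j^0=\sum_{A\in\mathcal A_j}c_A^2,\qquad K_j^*=\sum_{A\in\mathcal A_j}c_A^2\,m_A^2\,M_{a(A)}.$$

For a sequence with $|x_j|\le2$, put

$$F(x)=\frac1L\log\int\exp\Big(\lambda W+\epsilon\sum_jx_jV_j\Big)d\mu .$$

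**Lemma 7.** *We have*

$$\epsilon^{-2}\big(F(x)-F(0)\big)\approx\frac12\sum_jx_j^2\,(K_j^0-K_j^*).$$

*Proof.* The variance of $F(x)$ is $O(1/L)$, so it suffices to treat expectations. For $A\in\mathcal A_j$ put $y_A=x_jc_A$. Let $\widehat V(\tau)$ be an independent centered Gaussian field with covariance $L\sum_Ay_A^2m_A^2r^A$.

Interpolate between $\sum_jx_jV_j(\sigma)$ and $\widehat V(\tau)$. The derivative of the mean free energy along the interpolation is

$$\frac{\epsilon^2}2\sum_Ay_A^2\;\mathbb E\Big\langle q_A(\sigma,\sigma)-m_A^2-\big(q_A(\sigma,\sigma')-m_A^2r^A\big)\Big\rangle .$$

Here $q_A(\sigma,\sigma)\to1$, and Lemma 6 applies uniformly along the interpolation. Since $\sum y_A^2<\infty$, the replacement changes the free energy by

$$\frac{\epsilon^2}2\sum_Ay_A^2(1-m_A^2)+o(\epsilon^2),$$

where the error is understood after taking $L\to\infty$.

Next apply Lemma 5 with $n=1$ and $X'=\epsilon\widehat V$. Apart from the constant $\lambda^2(1-m^2)/2$, we are left with the mean field model with

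$$\xi(r_1,\dots,r_p)=\lambda^2m^2r_1\cdots r_p+\epsilon^2\sum_Ay_A^2m_A^2r^A .$$

This function is entire and symmetric, by the form of the monomials in (9). By (B) and (A), its limiting free energy is

$$p\,\mathcal P[b^2r^p]+\frac{\epsilon^2}2\sum_Ay_A^2m_A^2(1-M_{a(A)})+o(\epsilon^2).$$

Adding the contributions and subtracting the limit of $\mathbb EF(0)$ proves the lemma. ∎

*Proof of Theorem 2(a).* We follow the standard argument for generic mean field models [4]. Fix $j$ and put

$$E_j=K_j^0-K_j^*,\qquad Y=\frac{V_j}{\epsilon L}-E_j .$$

Take all $x$'s equal to $1$, except for $x_j=1$ or $x_j=1\pm s$, with $0<s<1$. Lemma 7 gives

$$\frac1{\epsilon^2L}\log\big\langle e^{\pm s\epsilon^2LY}\big\rangle\approx\frac{s^2E_j}2 .$$

By Jensen's inequality,

$$s\epsilon^2L\,\langle|Y|\rangle\le\log2+\max_\pm\log\big\langle e^{\pm s\epsilon^2LY}\big\rangle .$$

In the iterated limit, $\mathbb E\langle|Y|\rangle$ is therefore at most $sE_j/2$. Since $s$ is arbitrary, $Y\approx0$.

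Let $\Phi$ be a bounded function of $n$ replicas, and write $K_j^{ll'}=K_j(\sigma^l,\sigma^{l'})$. Gaussian integration by parts gives

$$\frac{\mathbb E\langle V_j(\sigma^1)\Phi\rangle}{\epsilon L}=\mathbb E\Big\langle\Phi\Big(\sum_{l=1}^nK_j^{1l}-nK_j^{1,n+1}\Big)\Big\rangle .$$

Using $Y\approx0$ and $K_j^{11}\to K_j^0$, we find

$$n\,\mathbb E\langle\Phi K_j^{1,n+1}\rangle\approx K_j^*\,\mathbb E\langle\Phi\rangle+\sum_{l=2}^n\mathbb E\langle\Phi K_j^{1l}\rangle . \tag{10}$$

The case $n=1$, $\Phi=1$ reads $\mathbb E\langle K_j\rangle\approx K_j^*$.

For $j\ge1$, substitute (9) and divide by $m_{D_j}^2/j!^2>0$. Since $a(D_j)=pj$, we obtain

$$\mathbb E\langle R^j\rangle\approx M_{pj}, \tag{11}$$

and (10) becomes the identity (3) for the array $R$.

Take any sequence $\epsilon\to0$. Let $L$ grow fast enough along it that all these relations, for monomials $\Phi$, become limits. The array $R$ is a Gram array, because $R=q(\tau,\tau')$. Every subsequential limit therefore satisfies the hypotheses of (C).

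By (11), its single overlap has the moments, and hence the law, of $r^p$ under $\zeta$. So (C) identifies every such limit as the stated cascade. If the iterated limit failed, we could choose one of these sequences along which it fails, which is a contradiction. Finally, $q/m^2\approx R$ by (9). ∎

### 6.3 Separability

*Proof of Theorem 2(b).* By (8), every local overlap is a function of $r_1,\dots,r_p$. It remains to show that these numbers reduce to one.

The relation $\mathbb E\langle K_0\rangle\approx K_0^*$, together with (9) and with (11) for $j=2$, gives

$$\mathbb E\Big\langle\frac1p\sum_{k\le p}r_k^{2p}-\prod_{k\le p}r_k^2\Big\rangle\approx M_{2p}-M_{2p}=0 .$$

By the inequality of arithmetic and geometric means, the expression in brackets is nonnegative. It vanishes only when all the $|r_k|$ are equal. Compactness of $[-1,1]^p$ then gives $|r_k|\approx|R|^{1/p}$ for every $k$.

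The limiting law of $R$ is supported on $[0,1]$, and the $a_k$ are either all even or all odd. Consequently

$$r^A\approx\max(R,0)^{a(A)/p}.$$

Expand the left hand side of (5) in the overlaps $q_{A,A'}$, and apply (8) and $q\approx m^2R$. This proves (5). ∎

## 7 Conclusions

We have proved that stochastic stability, separability and ultrametricity hold together, with a nontrivial and explicit $P(q)$, in translation invariant short range models perturbed by vanishing local disorder. One step and continuous breaking both occur at positive temperature in three dimensions. Continuous breaking also occurs for a set of eight Wang tiles. No infinite range interaction is needed.

The solution also shows that the ensemble of small added disorder must be specified together with its scale. For every $h$ the field vanishes as $L\to\infty$, yet (4) depends on $h$.

Our results concern this vanishing scale, and they concern equilibrium. They do not establish replica symmetry breaking at fixed disorder strength, as in the Edwards–Anderson model, or the off-equilibrium fluctuation dissipation relation of [1].
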